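\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks = true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\operatorname{fp}\!}

\title{Convergent Expansions of the Zhang--Kawazumi $\phi$-invariant near Stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

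The $\phi$-invariant of a compact Riemann surface was found independently by Kawazumi \cite{Kaw} and Zhang \cite{Zha10}. Zhang also attached a $\phi$-invariant to every polarized metrized graph. Song \cite[Thm.~1.2]{Son} proved that near any stable curve the first invariant is approximated by the second. His error term is $o(-\sum\log|t_e|)$, where the $t_e$ are the smoothing parameters of the nodes.

In this paper we replace that approximation by an identity, valid in every genus and near every stable curve. There are three parts.

(1) We show that $\phi$ is a quotient of two polynomials in the $\log|t_e|$ whose coefficients are real analytic across the boundary. The denominator is the determinant of the imaginary part of the period matrix.

(2) We deduce a convergent expansion of Song's error term. In particular the error is $O(1)$, with no restriction on the relative sizes of the $t_e$.

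(3) We compute the constant term at an arbitrary stable curve. At a maximally degenerate curve we compute $\phi$ up to $O(|t|)$, and a multiple of $\zeta(3)$ appears.

The proofs use Stokes' formula on a cut surface and power series on the necks. They do not use adelic line bundles or the earlier asymptotic theorems.

\subsection{The Exact Formula}

Let $C$ be a compact Riemann surface of genus $g\geqslant2$, and let $g_C$ be its Arakelov Green function, with the sign for which $g_C(x,y)\sim-\log|x-y|$. Metrize the line bundle of the diagonal by $-\log\|1\|=g_C$. Then
\[
\phi(C)=-\int_{C\times C}g_C\;c_1(\bar{\mathcal O}(\mathrm{diag}))^2 .
\]
We put $\phi(C)=0$ in genus $0$ and $1$.

Let $X_0$ be a stable curve of genus $g\geqslant 2$ with $r\geqslant1$ nodes. Let $(\Gamma,q)$ be its polarized dual graph, with edge set $E=\{1,\ldots,r\}$. Let $\pi:X\to S$ be the Kuranishi family of $X_0$ over a small polydisk. Choose any coordinates $t=(t_1,\ldots,t_{3g-3})$ centered at $X_0$ such that, for $e\in E$, the node $e$ persists exactly over $t_e=0$. Near this node the family has an equation $z_ew_e=t_e$, see \cite[Ch.~XI]{ACG}. Let $U\subset S$ be the locus of smooth fibers, and put
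\[
L_e=-\log|t_e|,\qquad L^I=\prod_{e\in I}L_e\quad(I\subset E).
\]
Let $\mathcal I$ be the set of all $I\subset E$ such that $\Gamma$ stays connected when the edges in $I$ are deleted. For a holomorphic frame $\omega_1,\ldots,\omega_g$ of $\pi_*\omega_{X/S}$, let
\[
D(t)=\det\Big(\frac{\ii}{2}\int_{X_t}\omega_a\wedge\bar\omega_b\Big).
\]
For a normalized frame this is $\det\operatorname{Im}\Omega$, where $\Omega$ is the period matrix.

\begin{theorem}\label{Exact}
After shrinking $S$, there are real analytic functions $a_I$, $a_{I,e}$, $b_I$ on the whole of $S$ such that, for all $t\in U$,
\[
D(t)=\sum_{I\in\mathcal I}b_I(t)L^I,\qquad
\phi(X_t)=\frac{1}{D(t)}\sum_{I\in\mathcal I}\Big(a_I(t)+\sum_{e\in E}a_{I,e}(t)L_e\Big)L^I .
\]
\end{theorem}

Let $\phi(\Gamma,q;L)$ be Zhang's invariant of the graph with edge lengths $L=(L_e)$, recalled in \S\ref{Graphs}. The set $U$ is covered by $r!$ sectors, one for each numbering of the edges. On the sector $L_1\geqslant\cdots\geqslant L_r$ we use the variables
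\[
s_k=L_{k+1}/L_k\quad(1\leqslant k<r),\qquad s_r=1/L_r .
\]

\begin{theorem}\label{Bounded}
There are complex-valued real analytic functions $R_0$ and $R_{ij}$ of $(t,s)$, defined near $\{0\}\times[0,1]^{r-1}\times\{0\}$, such that for all small $t\in U$ with $L_1\geqslant\cdots\geqslant L_r$,
\[
\phi(X_t)=\phi(\Gamma,q;L)+R_0(t,s)+\sum_{i,j=1}^r t_i\bar t_j\min(L_i,L_j)\,R_{ij}(t,s).
\]
In particular, uniformly for all $t\in U$ near $0$,
\begin{equation}\label{O1}
\phi(X_t)=\phi(\Gamma,q;-\log|t_1|,\ldots,-\log|t_r|)+O(1).
\end{equation}
If every edge of $\Gamma$ is a loop or a bridge, the error term extends continuously to a neighborhood of $0$ in $S$.
\end{theorem}

By pull-back, these statements hold for every generically smooth family of stable curves. Thus (\ref{O1}) improves \cite[Thm.~1.2]{Son}. The last assertion extends \cite[Thm.~1.3]{Son}, where all edges are bridges.

In genus two, (\ref{O1}) is \cite[Thm.~1.1]{dJ15}, which de Jong deduced case by case from work of D'Hoker, Green, Pioline and Russo. Pioline \cite{Pio} obtained the complete Fourier expansion in genus two from a theta lift. His formula, which has $\det\operatorname{Im}\Omega$ in the denominator, is the model for Theorem \ref{Exact}. For one non-separating node in any genus, D'Hoker, Green and Pioline \cite{DGP} showed that $\phi$ is a Laurent polynomial in a suitable length parameter, up to exponentially small terms. The bounded error along holomorphic arcs was conjectured in \cite[Conj.~1.2]{dJ15}, and was proved by Wilms \cite{Wil} and by de Jong and Shokrieh \cite{JS}.

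Over higher-dimensional bases, the Green function has been studied by Faltings \cite{Fal} and by Amini and Nicolussi \cite{AN}. The faces $s_k=0$ of our sectors correspond to the layers of the hybrid curves of \cite{AN}. For the biextension metric on abelian varieties, a bounded error term is due to Burgos Gil, Holmes and de Jong \cite{BGHJ}. As far as we know, Song's estimate was the best uniform one for $\phi$ near an arbitrary stable curve of genus $g\geqslant3$.

In \S\ref{Energy} we write both $\phi$-invariants as sums of energies. In \S\ref{Cut} we express $\phi$ through simple integrals and the matrix $(\operatorname{Im}\Omega)^{-1}$. The expression is cubic in this matrix. The key point is that it is linear in its minors, so that only one power of $D$ occurs. In \S\ref{Degeneration} we expand the integrals and prove Theorems \ref{Exact} and \ref{Bounded}.

\subsection{The Constant Term}\label{IntroConstant}

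For a vertex $v$ of $\Gamma$, let $C_v$ be the normalization of the corresponding component of $X_0$, and let $H_v$ be the set of half-edges at $v$. Each $h\in H_v$ gives a point $p_h\in C_v$ and a local coordinate $z_h$ at $p_h$, the restriction of $z_e$ or $w_e$. Let $\mu_v$ be the Arakelov measure of $C_v$, or any smooth probability measure if $q(v)=0$, and let $g_v$ be its Green function. For $h\neq h'$ in $H_v$ put
\[
G_{hh'}=g_v(p_h,p_{h'}),\qquad G_{hh}=\lim_{x\to p_h}\big(g_v(x,p_h)+\log|z_h(x)|\big).
\]

Let $H\subset H_v$ have one or two elements. Move the half-edges in $H$ to a new vertex of genus zero, and join this vertex to $v$ by a new edge. This gives a polarized graph $\Gamma^H$. Let $\partial_H\phi(L)$ be the derivative of its $\phi$-invariant with respect to the length of the new edge, at length zero. For example, $\partial_{\{h\}}\phi=\partial\phi(\Gamma,q;L)/\partial L_e$ if $h$ belongs to $e$.

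\begin{theorem}\label{Constant}
As $t\to0$ in $U$, we have
\[
\phi(X_t)=\phi(\Gamma,q;L)+\kappa(L)+O\big(|t|+1/\min_e L_e\big),
\]
where $\kappa$ is the bounded function, homogeneous of degree zero, given by
\begin{align*}
\kappa(L)=\sum_v\Big(\phi(C_v)&+\sum_{h\in H_v}G_{hh}\,\partial_{\{h\}}\phi\\
&+\sum_{\substack{\{h,h'\}\subset H_v\\ h\neq h'}}G_{hh'}\big(\partial_{\{h,h'\}}\phi-\partial_{\{h\}}\phi-\partial_{\{h'\}}\phi\big)\Big).
\end{align*}
The error term in (\ref{O1}) has a limit at $t=0$ if and only if $\kappa$ is constant.
\end{theorem}

For $r=1$ the constant term is due to de Jong \cite[Thm.~A]{dJ14}. For instance, for a loop we have $\partial_{\{h\}}\phi=\frac{g-1}{6g}$ and $\partial_{\{h,h'\}}\phi=\frac{2(g-1)}{g}$, which gives his coefficient $\frac{5(g-1)}{3g}$ of the Green function.

Let $\psi(L)=\sum_{\mathcal T}\prod_{e\notin\mathcal T}L_e$ be the Kirchhoff polynomial of $\Gamma$, where $\mathcal T$ runs over the spanning trees. For a trivalent vertex $v$, put $\psi_v=\partial^2\psi/\partial L_e\partial L_{e'}$, where $e,e'$ are the edges containing any two of the three half-edges at $v$.

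\begin{theorem}\label{Zeta}
Suppose that $r=3g-3$, so that every $C_v$ is $\mathbb P^1$ with marked points $0,1,\infty$. Suppose that the coordinates $z_h$ are $z$, $1-z$, $1/z$, as in the usual plumbing construction. Then
\[
\phi(X_t)=\phi(\Gamma,0;L)+\frac{2g+1}{g}\,\zeta(3)\,\frac{\sum_v\psi_v(L)}{\psi(L)}+O(|t|).
\]
\end{theorem}

For two vertices joined by three edges, $\psi=L_1L_2+L_2L_3+L_3L_1$, and we get
\[
\phi(X_t)=\frac{L_1+L_2+L_3}{12}-\frac{5L_1L_2L_3}{12\,\psi}+\frac{5\zeta(3)}{\psi}+O(|t|),
\]
in agreement with \cite{Pio}. This example shows that the denominator in Theorem \ref{Exact} cannot be omitted. It also shows that the error in (\ref{O1}) need not be continuous: replacing $t_1$ by $2t_1$ adds the non-constant function $\log2\cdot\partial\phi/\partial L_1$ to $\kappa$.

Both theorems are proved in \S\ref{Limit}. There we set $t=0$ in the coefficients of Theorem \ref{Exact}, and identify the result with a $\phi$-invariant of the curve $X_0$ with its nodes replaced by edges.

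\section{The $\phi$-invariants as Energies}\label{Energy}

In this section we give parallel formulas for graphs and for Riemann surfaces.

\subsection{Metrized Graphs}\label{Graphs}

Let $(\Gamma,q;L)$ be a polarized metrized graph with first Betti number $b_1$ and genus $g=b_1+\sum q(v)$. Its canonical divisor is $K=\sum_v(|H_v|-2+2q(v))v$. Orient the edges, and let $\ell\in[0,L_e]$ be the coordinate on $e$.

A \emph{flow} is a collection $J=(J_e)$ of complex polynomials in $\ell$. We put $J_h=J_e(0)$ if $h$ is the initial half-edge of $e$, and $J_h=-J_e(L_e)$ if it is the final one. Define
\[
(J,J')=\sum_e\int_0^{L_e}J_e\overline{J'_e}\,d\ell,\qquad
\div J=\sum_e\frac{dJ_e}{d\ell}\,d\ell+\sum_v\sum_{h\in H_v}J_h\,\delta_v .
\]
The Laplacian is $\Delta u=-\div(du/d\ell)$. The flows of divergence zero are the \emph{cycles}, and they form $H_1(\Gamma,\C)$. Let $\gamma_1,\ldots,\gamma_{b_1}$ be a real orthonormal basis of cycles, and let $\Pi_\Gamma$ be the projection onto their orthogonal complement.

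Let $R_e$ be the effective resistance between the ends of $e$ in $\Gamma-e$. The least value of $(\gamma,\gamma)$ on cycles with $\gamma_e=1$ is $L_e+R_e$, so $\sum_k\gamma_{k,e}^2=1/(L_e+R_e)$. Hence the admissible measure of \cite{Zha93} is
\[
\mu=\frac1g\Big(\sum_vq(v)\delta_v+\sum_k\gamma_k^2\,d\ell\Big).
\]
Its Green function $g_\Gamma$ satisfies $\Delta g_\Gamma(\cdot,y)=\delta_y-\mu$ and $\int g_\Gamma(\cdot,y)\mu=0$. Moreover $g_\Gamma(x,x)+g_\Gamma(K,x)$ is constant. Zhang's invariant is
\[
\phi(\Gamma,q;L)=-\frac14\sum_eL_e+\frac14\int_\Gamma g_\Gamma(x,x)\big((10g+2)\mu-\delta_K\big).
\]
It is homogeneous of degree one in $L$. We will use the following result.

\begin{theorem}[{\cite[Thm.~1.1]{Son}}]\label{Song}
The function $\phi(\Gamma,q;L)$ extends continuously to $\R_{\geqslant0}^r$. Its value at a boundary point is the $\phi$-invariant of the polarized graph obtained by contracting the edges of length zero.
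\end{theorem}

For measures $\nu=\div J$ and $\nu'=\div J'$, the energy pairing is
\begin{equation}\label{Thomson}
\cE_\Gamma(\nu,\nu')=\iint g_\Gamma(x,y)\,\nu(x)\overline{\nu'}(y)=(\Pi_\Gamma J,\Pi_\Gamma J').
\end{equation}
Indeed $\Pi_\Gamma J=-du/d\ell$, where $\Delta u=\nu$. We call $\Pi_\Gamma J$ the \emph{electrical flow} of $\nu$. It is bounded by the total variation of $\nu$. We write $\cE_\Gamma(\nu)=\cE_\Gamma(\nu,\nu)$.

The next formula is the graph version of (\ref{SurfaceEnergy}) below; compare the computations in \cite[\S3]{Zha10}.

\begin{lemma}\label{GraphEnergy}
Let $b(x,y)=\sum_k\gamma_k(x)\gamma_k(y)$. Then
\begin{align*}
\tfrac12\phi(\Gamma,q;L)&=\sum_vq(v)g_\Gamma(v,v)+\iint g_\Gamma(x,y)\,b(x,y)^2\,dx\,dy\\
&=\sum_vq(v)\cE_\Gamma(\delta_v-\mu)+\sum_{k,l}\cE_\Gamma(\gamma_k\gamma_l\,d\ell-\delta_{kl}\mu).
\end{align*}
\end{lemma}

\begin{proof}
The second equality follows from $\int g_\Gamma(\cdot,y)\mu=0$. For the first, let $\chi(y)=g_\Gamma(y,y)$. Fix $y$ inside an edge, and let $f(x)=\partial_yg_\Gamma(x,y)$. Near the diagonal, $g_\Gamma(x,y)+\frac12|x-y|$ is smooth and symmetric. Therefore
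\[
f(y^\pm)=\tfrac12(\chi'(y)\pm1),\qquad \partial_xg_\Gamma(y^\pm,y)=\tfrac12(\chi'(y)\mp1).
\]
The derivative $f'$, taken away from $y$, is a cycle. Since $f$ jumps by $1$ at $y$, we have $(f',\gamma_k)=-\gamma_k(y)$. Thus $f'=-b(\cdot,y)$. Green's formula for $g_\Gamma(\cdot,y)$ and $f^2/2$ on the graph cut at $y$ gives
\[
\int g_\Gamma(x,y)b(x,y)^2dx=\frac12\int f^2\mu+\chi(y)b(y,y)+\frac{\chi'(y)^2-1}{8}.
\]
Now integrate over $y$. We have $\int(\partial_yg_\Gamma(x,y))^2dy=\chi(x)$, and
\[
\int\chi'(y)^2dy=\int\chi\,\Delta\chi=\int\chi\,((2g-2)\mu-\delta_K).
\]
After adding $\sum q(v)\chi(v)$, we obtain
\[
\Big(g+\frac12\Big)\int\chi\mu+\frac18\int\chi\,((2g-2)\mu-\delta_K)-\frac18\sum_eL_e=\tfrac12\phi(\Gamma,q;L).\qedhere
\]
\end{proof}

\subsection{Riemann Surfaces}

On a compact Riemann surface $C$, put
\[
\langle\beta,\beta'\rangle=\frac\ii2\int_C\beta\wedge\overline{\beta'},\qquad
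\Delta u=\frac\ii\pi\,d\partial u=-\frac1{2\pi}\,d{*}du,
\]
where $\beta,\beta'$ are $(1,0)$-forms. Let $\eta_1,\ldots,\eta_g$ be an orthonormal basis of holomorphic forms. Let $\mu_{kl}=\frac\ii2\eta_k\wedge\bar\eta_l$ and $\mu=\frac1g\sum\mu_{kk}$. Then $\Delta g_C(\cdot,y)=\delta_y-\mu$ and $\int g_C(\cdot,y)\mu=0$. The energy of a smooth form $\nu=\Delta u$ is
\[
\cE_C(\nu)=\iint g_C(x,y)\,\nu(x)\bar\nu(y)=\int u\bar\nu=\frac2\pi\langle\partial u,\partial u\rangle .
\]
Arakelov's formula reads
\[
c_1(\bar{\mathcal O}(\mathrm{diag}))=\mu(x)+\mu(y)-\frac\ii2\sum_k\big(\eta_k(x)\wedge\bar\eta_k(y)+\eta_k(y)\wedge\bar\eta_k(x)\big).
\]
Its square is $2\mu(x)\mu(y)-2\sum\mu_{kl}(x)\mu_{lk}(y)$. This gives the known expression \cite[\S2.5]{Zha10}
\begin{equation}\label{SurfaceEnergy}
\phi(C)=2\sum_{k,l}\cE_C(\mu_{kl}-\delta_{kl}\mu).
\end{equation}

\section{A Formula on the Cut Surface}\label{Cut}

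In this section we remove the Green function from (\ref{SurfaceEnergy}), and then we determine the denominator of the resulting formula.

\subsection{Explicit Potentials}

Let $\sigma_1,\ldots,\sigma_g$ be disjoint oriented smooth simple closed curves on $C$ with connected complement. Cutting along them gives a bordered surface $C^\circ$ of genus zero. Let $\sigma_k^-$ be the copy of $\sigma_k$ which has $C^\circ$ on its left, and let $\sigma_k^+$ be the other copy. We write $[\beta]_k=\beta|_{\sigma_k^+}-\beta|_{\sigma_k^-}$ for the jump. Stokes' formula is
\[
\int_{C^\circ}d\beta=-\sum_k\int_{\sigma_k}[\beta]_k .
\]
If a form jumps, its integral over $\sigma_k$ will mean the integral over $\sigma_k^-$.

Let $\omega_a$ be the holomorphic forms with $\int_{\sigma_k}\omega_a=\delta_{ka}$. Fix an interior point $p$ of $C^\circ$, and put
\[
y_a=\operatorname{Im}\int_p\omega_a,\qquad m_{ab}=\frac\ii2\omega_a\wedge\bar\omega_b=\omega_a\wedge dy_b,\qquad Y_{ab}=\int_Cm_{ab}.
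\]
The matrix $Y=\operatorname{Im}\Omega$ is real, symmetric and positive definite. The function $y_a$ is single-valued on $C^\circ$, and $[y_a]_k=Y_{ak}$. Let $A=Y^{-1}$ and $D=\det Y$.

Since $H^1(C,\omega_C(p))=0$, there are forms $\xi_{ka}$, holomorphic on $C^\circ$ up to the boundary except for at most a simple pole at $p$, with $[\xi_{ka}]_l=\delta_{kl}\omega_a$. Any choice will do. The form
\begin{equation}\label{Alpha}
\alpha_{ab}=y_b\omega_a-\sum_kY_{bk}\xi_{ka}
\end{equation}
has no jumps, and $d\alpha_{ab}=-m_{ab}+Y_{ab}\delta_p$ as a current on $C$. Up to normalization, the $\xi_{ka}$ are the first kernels of Enriquez \cite{Enr}. The passage (\ref{Alpha}) to single-valued forms is the lowest case of the comparison in \cite{DESZ} with the kernels of \cite{DHS}.

We extend $\langle\,,\rangle$ to forms with a simple pole at $p$ by taking the finite part. That is, we fix a coordinate at $p$, integrate outside the disk of radius $\epsilon$, discard the multiple of $\log\epsilon$, and let $\epsilon\to0$. Define
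\begin{gather*}
T_{abj}=\langle\alpha_{ab},\omega_j\rangle,\qquad \Lambda_{abcd}=A_{ac}A_{bd}-\frac1gA_{ab}A_{cd},\\
\cE_{abcd}=2\pi\Big(\langle\alpha_{ab},\alpha_{cd}\rangle-\sum_{j,k}T_{abj}A_{jk}\overline{T_{cdk}}\Big).
\end{gather*}

\begin{prop}\label{Formula}
We have $\cE_{badc}=\cE_{cdab}=\overline{\cE_{abcd}}$, and
\[
\phi(C)=2\sum_{a,b,c,d}\Lambda_{abcd}\,\cE_{abcd}.
\]
\end{prop}

\begin{proof}
Let $\Pi\beta=\beta-\sum\langle\beta,\omega_j\rangle A_{jk}\omega_k$, so that $\cE_{abcd}=2\pi\langle\Pi\alpha_{ab},\Pi\alpha_{cd}\rangle$. Solve $\Delta u_{ab}=m_{ab}-Y_{ab}\delta_p$ with $u_{ba}=\bar u_{ab}$. The current $\partial u_{ab}-\ii\pi\Pi\alpha_{ab}$ is closed of type $(1,0)$, and it is orthogonal to the holomorphic forms. Hence it vanishes, and
\[
\cE_{abcd}=\frac2\pi\langle\partial u_{ab},\partial u_{cd}\rangle .
\]
It follows that $\cE_{cdab}=\overline{\cE_{abcd}}$, and that $\cE_{abcd}-\overline{\cE_{badc}}$ is the finite part of $\frac\ii\pi\int du_{ab}\wedge d\bar u_{cd}$. This is zero by Stokes' formula, since the boundary term at $p$ is $O(\epsilon\log\epsilon)$.

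Write $A=B^{\mathsf T}B$ with $B$ real, and take $\eta_k=\sum B_{ka}\omega_a$. Then
\[
\mu_{kl}-\delta_{kl}\mu=\sum_{a,b}B^{kl}_{ab}m_{ab},\qquad B^{kl}_{ab}=B_{ka}B_{lb}-\frac1g\delta_{kl}A_{ab}.
\]
As $\sum B^{kl}_{ab}Y_{ab}=0$, this form is the Laplacian of $\sum B^{kl}_{ab}u_{ab}$. Finally $\sum_{k,l}B^{kl}_{ab}B^{kl}_{cd}=\Lambda_{abcd}$, so the formula follows from (\ref{SurfaceEnergy}).
\end{proof}

\subsection{The Denominator}

By the \emph{basic integrals} we mean the numbers
\[
\int_{C^\circ}\mathsf m(y)\,\beta\wedge\overline{\beta'},\qquad\int_{\sigma_k}\mathsf m(y)\,\beta
\]
and their conjugates. Here $\mathsf m(y)$ is a monomial of degree at most two in the $y_a$, the forms $\beta,\beta'$ are among the $\omega_a$ and $\xi_{ka}$, and finite parts are taken at $p$. Now let all the data vary with parameters.

\begin{prop}\label{Denominator}
Let $\cR$ be a $\C$-algebra of functions of the parameters which is stable under conjugation and contains the basic integrals. Then $D\phi\in\cR$.
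\end{prop}

\begin{proof}
The entries of $Y$ lie in $\cR$. By Jacobi's identity, every minor of $A$ is $\pm D^{-1}$ times a minor of $Y$. Thus the $\cR$-module $\mathcal M=D^{-1}\cR$ contains $1$ and all minors of $A$. We show that both terms of $\cE_{abcd}$ contribute elements of $\mathcal M$ to Proposition \ref{Formula}.

\emph{The first term.} Expand $\langle\alpha_{ab},\alpha_{cd}\rangle$ by (\ref{Alpha}). Every summand other than $\int y_by_dm_{ac}$ has a factor $Y_{bk}$ or $Y_{dl}$. This factor cancels one of the two matrices $A$ in each term of $\Lambda$, so these summands contribute elements of $\mathcal M$. There remain
\[
Z_1=\sum A_{ac}A_{bd}\int y_by_dm_{ac},\qquad Z_2=\sum A_{ab}A_{cd}\int y_by_dm_{ac}.
\]
The difference $Z_1-Z_2$ is linear in the $2\times2$ minors of $A$, so it lies in $\mathcal M$. Stokes' formula for $(y^{\mathsf T}Ay)(y^{\mathsf T}A\omega)$ gives
\[
Z_1+2Z_2=\sum_k\int_{\sigma_k}\Big((y^{\mathsf T}Ay)\,\omega_k+(2y_k+Y_{kk})(y^{\mathsf T}A\omega+\omega_k)\Big).
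\]
The right side has degree at most one in $A$. Hence $Z_1,Z_2\in\mathcal M$.

\emph{The tensor $T$.} Take a tensor over $\cR$ with three slots which is alternating in a set $N$ of its slots, and apply the matrix $Y$ to each slot outside $N$. Call the result \emph{elementary}. If $|N|\leqslant1$, the alternation condition is empty. Sums of elementary tensors form an $\cR$-module which is stable under conjugation and under permutations of the slots. We claim that $T$ belongs to it. This is a version of the alternation of Harris's harmonic volume \cite{Har}.

We have $T_{abj}=\int\alpha_{ab}\wedge dy_j$. Since $y_j(p)=0$, Stokes' formula for $y_j\alpha_{ab}$ gives
\[
T_{abj}=T'_{abj}-\sum_{k,l}Y_{jk}Y_{bl}\int_{\sigma_k}\xi_{la},\quad\text{where}\quad
T'_{abj}=-\int y_jm_{ab}+\sum_kY_{jk}\int_{\sigma_k}y_b\omega_a .
\]
So $T-T'$ is elementary. Next,
\begin{align*}
T'_{abj}+T'_{ajb}&=-\sum_kY_{bk}Y_{jk}\delta_{ka},\\
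\overline{T'_{abj}}-T'_{baj}&=\sum_kY_{jk}\int_{\sigma_k}(y_b\bar\omega_a-y_a\omega_b).
\end{align*}
The first identity is Stokes' formula for $y_by_j\omega_a$, and the second follows from $\bar m_{ab}=m_{ba}$. The last integral is alternating in $a,b$, because its sum with its transpose is $-2\ii\int_{\sigma_k}d(y_ay_b)=0$. Thus both right sides are elementary.

Modulo sums of elementary tensors, we get $T'_{abj}\equiv-T'_{ajb}$ and, after conjugating, $T'_{baj}\equiv-T'_{jab}$. These two transpositions generate the symmetric group. So $T'$ is congruent to its full alternation, which is elementary. This proves the claim.

\emph{The second term.} Let $T^1,T^2$ be elementary, with sets $N_1,N_2$. Consider
\[
\sum A_{ac}A_{bd}A_{jk}\,T^1_{abj}\overline{T^2_{cdk}} .
\]
In a slot outside $N_1\cap N_2$, the matrix $A$ is multiplied by $Y$ on one or both sides, and becomes $1$ or $Y$. In the slots of $N_1\cap N_2$ we may alternate the product of the matrices $A$, and it becomes a multiple of a minor. So the sum lies in $\mathcal M$.

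Finally, $\sum_{a,b}A_{ab}T^1_{abj}$ lies in $\cR$. It vanishes if the first two slots belong to $N_1$, since $A$ is symmetric, and otherwise $A$ is cancelled. Hence $\sum A_{ab}A_{cd}A_{jk}T^1_{abj}\overline{T^2_{cdk}}\in\mathcal M$ as well.
\end{proof}

\section{Degeneration of the Formula}\label{Degeneration}

In this section we prove Theorems \ref{Exact} and \ref{Bounded}. We shrink $S$ whenever necessary. Let $\cA$ be the ring of convergent power series in $t,\bar t$ with complex coefficients, and let
\[
\cR=\cA[L_1,\ldots,L_r].
\]
The following lemma allows us to view $\cR$ both as a polynomial ring and as a ring of functions.

\begin{lemma}\label{Independent}
If the $c_m$ are real analytic on $S$ and a finite sum $\sum_mc_m(t)L^m$ vanishes on a non-empty open subset of $U$, then all $c_m$ vanish.
\end{lemma}

\begin{proof}
The sum vanishes on $U$ by analytic continuation. Fix the arguments of the $t_e$ and the remaining coordinates. Then use, for one variable $x=|t_e|$ at a time, that $\log x$ is transcendental over the convergent power series in $x$.
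\end{proof}

In \S\ref{Integrals} and \S\ref{Top} we use only that the family has the equations $z_ew_e=t_e$ at the nodes of the central fiber. So the results apply at every boundary point of $S$. In these two subsections we multiply $z_e,w_e$ by a positive constant and $t_e$ by its square, so that the charts $|z_e|,|w_e|<2$ are defined and disjoint. This translates $L$, which changes neither $\cR$ nor the part of top degree of a polynomial. Note also that a change of frame multiplies $D$ by a positive real analytic function on $S$.

\subsection{Expansion of the Basic Integrals}\label{Integrals}

Orient $e$ from the branch of $z_e$ to the branch of $w_e$. The fiber $X_t$ is the union of the necks $N_e=\{|z_e|,|w_e|\leqslant1\}$ and of thick pieces $X_{t,v}$, one for each vertex. On $N_e$ we write $z_e=\exp(-\ell+\ii\theta)$, with $0\leqslant\ell\leqslant L_e$.

A Stein submanifold of a complex manifold is a holomorphic retract of a neighborhood \cite[Cor.~1]{Siu}. The smooth locus of $X_0$ has no compact component, so it is Stein. The retraction and $\pi$ therefore identify a neighborhood of the thick pieces with a product $V\times S$, where $V\subset X_0$ is open.

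Choose a spanning tree $\mathcal T$. As the curves $\sigma_a$ we take $q(v)$ disjoint homologically independent curves on each $C_v$, away from the charts, and the counterclockwise circles $|z_e|=3/2$ of $X_0$ for $e\notin\mathcal T$. In the first case we put $\eps_a=0$ and $v(a)=v$. In the second case we put $\eps_a=1$. Choose $p\in V$ away from the charts and the curves. We transport these data to all fibers by the product structure.

The residues of a section of $\omega_{X_0}$ form a cycle of $\Gamma$, and a cycle is determined by its values off $\mathcal T$. Hence a section with zero periods on all $\sigma_a$ is holomorphic on each $C_v$, and then it is zero. So the normalized forms $\omega_a$ are a holomorphic frame of $\pi_*\omega_{X/S}$. The same reasoning gives the following two facts.

(a) The periods $\tau_{ae}=\oint_{|z_e|=1}\omega_a$ define a cycle $\tau_a$ independent of $t$. It is zero if $\eps_a=0$, and the $\tau_a$ with $\eps_a=1$ are a basis of $H_1(\Gamma,\Z)$.

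(b) If $\eps_a=0$ and $t_1=\cdots=t_r=0$, then $\omega_a$ vanishes on every component other than $v(a)$.

By duality, $H^1(X_t,\omega_{X_t}(p))=0$ for all $t\in S$. As $S$ is Stein, we get $H^1(X,\omega_{X/S}(p))=0$. So the Cousin problem defining $\xi_{ka}$ can be solved on $X$, and we take the $\xi_{ka}$ to be sections of $\omega_{X/S}(p)$ on the cut family.

On $N_e$ put $z^{(n)}=z_e^n$ for $n\geqslant0$ and $z^{(n)}=w_e^{-n}$ for $n<0$. A \emph{neck series} is a sum
\[
\sum_{n,n'\in\Z}c_{nn'}\,z^{(n)}\overline{z^{(n')}},\qquad c_{nn'}\in\cA,
\]
with $\sum\|c_{nn'}\|_\delta<\infty$ for some $0<\delta<1$. Here $\|c\|_\delta$ is the sum of the absolute values of the terms of $c$ when all $|t_i|=\delta$. The displayed term has \emph{type} $(n,n')$. Since
\[
z^{(n)}z^{(n')}=t_e^{(|n|+|n'|-|n+n'|)/2}z^{(n+n')},
\]
the neck series form a ring, and types add under multiplication. By Laurent expansion, each of $\omega_a$, $\xi_{ka}$ is $dz_e/(2\pi\ii z_e)$ times a neck series with types $(n,0)$.

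\begin{lemma}\label{Neck}
Let $f$ be a polynomial of total degree at most $k$ in $\ell,L_1,\ldots,L_r$ whose coefficients are neck series. Let $f_0$ be its part of type $(0,0)$. Then
\[
\int_{N_e}f\,\frac{d\ell\,d\theta}{2\pi}-\int_0^{L_e}f_0\,d\ell
\]
is an element of $\cR$ of degree at most $k$.
\end{lemma}

\begin{proof}
Only the types $(n,n)$ survive integration over $\theta$. For $n\neq0$ we meet the integrals
\[
\int_0^{L_e}\ell^j\exp(-2|n|\ell)\,d\ell,\qquad\int_0^{L_e}(L_e-\ell)^j\exp(-2|n|\ell)\,d\ell .
\]
Each has the form $P_1(L_e)+|t_e|^{2|n|}P_2(L_e)$. The polynomials $P_1,P_2$ have degree at most $j$, and their coefficients are bounded independently of $n$. So the sum over $n$ converges in $\cR$.
\end{proof}

Now integrate $\omega_a$ along a path from $p$. Crossing a neck $N_e$ adds $\pm\tau_{ae}L_e/2\pi$ and an element of $\cA$ to $y_a$. Thus, on each component of the cut thick part, $y_a$ is a linear form in $L$ plus a function real analytic in the point and in $t$. On $N_e$ we have
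\begin{equation}\label{yNeck}
y_a=\frac{\tau_{ae}}{2\pi}\ell+(\text{a linear form in }L)+(\text{an element of }\cA)+y_a^++\overline{y_a^+},
\end{equation}
where $y_a^+$ is a neck series with types $(n,0)$, $n\neq0$. All these linear forms vanish if $\eps_a=0$.

\begin{prop}\label{Polynomial}
The basic integrals lie in $\cR$. Hence $P:=D\phi$ lies in $\cR$.
\end{prop}

\begin{proof}
Lemma \ref{Neck} handles the necks. On the thick part and on the $\sigma_k$, the integrands are polynomials in $L$ with real analytic coefficients, apart from the poles at the fixed point $p$. Integrals and finite parts of such coefficients over fixed compact chains are real analytic in $t$. The chain $X_{t,v}$ differs from $X_{0,v}$ by the straight homotopies between their boundary circles. These homotopies are real analytic in $t$, so the integrals over them lie in $\cR$ too. Now apply Proposition \ref{Denominator}.
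\end{proof}

\subsection{The Part of Top Degree}\label{Top}

By Lemma \ref{Neck}, $Y_{ab}-(\tau_a,\tau_b)/2\pi\in\cA$. Let $Y^0$ be the block of $Y$ with $\eps_a=\eps_b=0$. It is invertible over $\cA$, since at $t=0$ it is the Gram matrix of a basis of holomorphic forms on $\coprod C_v$. Let $Y^1$ be the matrix $((\tau_a,\tau_b)/2\pi)$ with $\eps_a=\eps_b=1$. By the matrix-tree theorem, $D$ has degree $b_1$ and top part
\begin{equation}\label{Dtop}
D^{\mathrm{top}}=(2\pi)^{-b_1}\det Y^0\cdot\psi(L).
\end{equation}

So we can expand elements of $\cR[1/D]$ formally into homogeneous elements of $\cA[L,1/\psi]$ of decreasing degrees. We write $O_k$ for an expansion of degree at most $k$. Block inversion gives
\begin{equation}\label{Adegree}
A_{ab}=O_{-\max(\eps_a,\eps_b)},
\end{equation}
and the leading parts of the two diagonal blocks of $A$ are $(Y^0)^{-1}$ and $(Y^1)^{-1}$. Let $\fa=(t_1,\ldots,t_r)\subset\cA$, and let $\bar\fa$ be the conjugate ideal.

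\begin{prop}\label{TopPart}
The polynomial $P$ has degree at most $b_1+1$. Its part of degree $b_1+1$ is congruent to $D^{\mathrm{top}}\,\phi(\Gamma,q;L)$ modulo $\fa$. In particular, $\psi(L)\,\phi(\Gamma,q;L)$ is a polynomial.
\end{prop}

\begin{proof}
We must show that $2\sum\Lambda_{abcd}\cE_{abcd}\equiv\phi(\Gamma,q;L)+O_0$ modulo $\fa$.

\emph{Step 1: the forms on the necks.} On the thick part, $\alpha_{ab}$ has degree at most $\eps_b$ in $L$. By (\ref{Alpha}) and (\ref{yNeck}), on $N_e$ we have
\[
\alpha_{ab}=(J_{ab,e}+f'_{ab}+f''_{ab})\frac{dz_e}{2\pi\ii z_e},
\]
with the following three parts.
\begin{itemize}
\item $J_{ab,e}$ has type $(0,0)$ and degree at most $\eps_b$ in $(\ell,L)$. Its derivative in $\ell$ is $\tau_{ae}\tau_{be}/2\pi$.
\item $f'_{ab}$ has types $(n,0)$ with $n\neq0$, and degree at most $\eps_b$.
\item $f''_{ab}$ comes from $\overline{y_b^+}\omega_a$. It has degree zero and types $(n,n')$ with $n'\neq0$. If $\eps_a=0$, then also $n\neq0$.
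\end{itemize}
We regard $J_{ab}=(J_{ab,e})$ as a flow on $\Gamma$. Lemma \ref{Neck} gives
\begin{equation}\label{Tdegree}
\langle\alpha_{ab},\alpha_{cd}\rangle=O_{1+\eps_b+\eps_d},\qquad
2\pi T_{abj}=(J_{ab},\tau_j)+\eps_a\sum_ec_e\bar t_eL_e+O_{\eps_b},
\end{equation}
with $c_e\in\cA$ depending on $a,b,j$. The middle term comes from the types $(0,n')$ in $f''_{ab}$.

\emph{Step 2: the terms with $\eps_a\neq\eps_b$ or $\eps_c\neq\eps_d$.} By (\ref{Adegree}) and (\ref{Tdegree}),
\[
\cE_{abcd}=O_{1+\eps_b+\eps_d}-2\pi\sum_{\eps_j=\eps_k=0}T_{abj}A_{jk}\overline{T_{cdk}},
\]
and $T_{abj}=O_{\max(\eps_a,\eps_b)}$ when $\eps_j=0$. The symmetries in Proposition \ref{Formula} preserve $\Lambda$, so only four cases need to be considered:
\[
\begin{array}{c|cccc}
\eps_a\eps_b\eps_c\eps_d&1000&1001&1110&1010\\\hline
\Lambda_{abcd}&O_{-1}&O_{-2}&O_{-2}&O_{-1}\\
\cE_{abcd}&O_1&O_2&O_2&O_2
\end{array}
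\]
In the first three cases the product is $O_0$. In the last case, (\ref{Tdegree}) shows that the part of degree two of $\cE_{abcd}$ has coefficients in $\fa\bar\fa$. So all these terms are $O_1$, and they are $O_0$ modulo $\fa$.

\emph{Step 3: the terms with $\eps_a=\eps_b=\eps$ and $\eps_c=\eps_d=\eps'$.} Here $\Lambda_{abcd}=O_{-\eps-\eps'}$, and $2\pi T_{abj}=(J_{ab},\tau_j)+O_\eps$.

In the integrand of $\langle\alpha_{ab},\alpha_{cd}\rangle$, type $(0,0)$ occurs in $J_{ab,e}\overline{J_{cd,e}}$ and in three other products. In $f''_{ab}\overline{f''_{cd}}$ the part of this type is divisible by $t_e\bar t_e$. In $f'_{ab}\overline{f''_{cd}}$ it occurs only if $\eps'=1$, and then its integral is $O_{\eps+1}=O_{\eps+\eps'}$. The product $f''_{ab}\overline{f'_{cd}}$ is symmetric to this one. Hence $\cE_{abcd}=O_{1+\eps+\eps'}$. Using (\ref{Adegree}) and the leading part of $A$, we get
\begin{equation}\label{Projection}
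\cE_{abcd}\equiv(\Pi_\Gamma J_{ab},\Pi_\Gamma J_{cd})+O_{\eps+\eps'}\pmod\fa .
\end{equation}

\emph{Step 4: the divergences.} Stokes' formula on $X_{t,v}$ shows that
\[
\div J_{ab}=\frac{\tau_a\tau_b}{2\pi}\,d\ell+\sum_vM^v_{ab}\,\delta_v-Y_{ab}\,\delta_{v_p},
\]
where $v_p$ is the vertex of the thick piece containing $p$, and
\[
M^v_{ab}=\int_{X_{t,v}}m_{ab}-\sum_{h\in H_v}\oint_{|z_h|=1}\overline{y_b^+}\,\omega_a\ \in\cA .
\]
Put $\hat m_{ab}=\tau_a\tau_b\,d\ell/2\pi$ if $\eps_a=\eps_b=1$, put $\hat m_{ab}=\sum_vM^v_{ab}\delta_v$ if $\eps_a=\eps_b=0$, and put $\hat m_{ab}=0$ otherwise. Let $\hat Y=Y^0\oplus Y^1$, let $\hat A=\hat Y^{-1}$, and form $\hat\Lambda$ from $\hat A$.

If $\eps_a=\eps_b=\eps$, the part of degree $\eps$ of $J_{ab}$ has divergence $\hat m_{ab}-\hat Y_{ab}\delta_{v_p}$. The contraction of $\hat\Lambda_{abcd}$ with $\hat Y_{ab}$ or with $\hat Y_{cd}$ is zero. So by (\ref{Projection}) and (\ref{Thomson}), the part of degree one of $\phi$ is congruent to
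\begin{equation}\label{Leading}
2\sum\hat\Lambda_{abcd}\iint g_\Gamma(x,y)\,\hat m_{ab}(x)\overline{\hat m_{cd}}(y).
\end{equation}

Consider the matrices $M^v$ on the block $\eps_a=\eps_b=0$. On the circle $|z_h|=1$, the function $2\ii y_b^+$ is the primitive of $\omega_b$ with mean zero. So fact (b) gives $M^v_{ab}\in\fa$ if $v\neq v(a)$, and $M^v_{ab}\in\bar\fa$ if $v\neq v(b)$. Also $\sum_vM^v=Y^0$, because a divergence has total mass zero. Let $\mathbf 1_v$ be the diagonal projector onto the $q(v)$ indices with $v(a)=v$. We obtain
\[
M^v\equiv\mathbf 1_vY^0,\qquad\overline{M^v}\equiv Y^0\mathbf 1_v\pmod\fa .
\]
It follows that
\[
\sum\hat A_{ac}\hat A_{bd}M^v_{ab}\overline{M^{v'}_{cd}}\equiv\tr(\mathbf 1_v\mathbf 1_{v'})=\delta_{vv'}q(v),
\]
and that $\sum\hat A_{ab}\hat m_{ab}$ and its conjugate are both congruent to $g\mu$. Therefore (\ref{Leading}) is congruent to
\[
2\sum_vq(v)g_\Gamma(v,v)+2\iint g_\Gamma(x,y)\,b(x,y)^2\,dx\,dy .
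\]
This is $\phi(\Gamma,q;L)$ by Lemma \ref{GraphEnergy}. The last assertion of the proposition follows by setting $t=0$.
\end{proof}

\subsection{Proof of Theorems \ref{Exact} and \ref{Bounded}}\label{MainProof}

We return to the original coordinates. For non-empty $F\subset E$, let $\Gamma_F$ be the polarized graph obtained by contracting the edges outside $F$, and let $\rho(F)=b_1(\Gamma_F)$. Since $H_1(\Gamma)\to H_1(\Gamma_F)$ is surjective, $\rho(F)$ is the rank of the linear forms $\gamma\mapsto\gamma_e$, $e\in F$, on the space of cycles. These forms are independent exactly when $\Gamma_F$ has one vertex, that is, when $F\in\mathcal I$.

Let $\deg_F$ be the total degree in the variables $L_e$ with $e\in F$, and let $\fa_F=(t_e:e\in F)$. Define
\[
Q=\psi P-\psi\,\phi(\Gamma,q;L)\,D\in\cR,\quad\text{so that}\quad\phi(X_t)-\phi(\Gamma,q;L)=\frac{Q}{\psi D}.
\]
The coefficients of $D,P,Q$ are real-valued, by Lemma \ref{Independent}.

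\begin{prop}\label{Strata}
We have
\[
\deg_FD\leqslant\rho(F),\qquad\deg_FP\leqslant\rho(F)+1,\qquad\deg_FQ\leqslant2\rho(F)+1 .
\]
If $\deg_FL^m=2\rho(F)+1$, the coefficient $c_m$ of $L^m$ in $Q$ lies in $\fa_F\bar\fa_F$.
\end{prop}

\begin{proof}
Take a point $t^*$ near $0$ at which exactly the nodes in $F$ persist. The dual graph of $X_{t^*}$ is $\Gamma_F$. The $L_e$ with $e\notin F$ are real analytic near $t^*$. So (\ref{Dtop}) and Proposition \ref{TopPart}, applied at $t^*$, give the bounds for $D$ and $P$ by Lemma \ref{Independent}. Let $D_F$ and $P_F$ be their parts of $F$-degrees $\rho(F)$ and $\rho(F)+1$. We also get
\[
P_F\equiv D_F\,\phi(\Gamma_F)\pmod{\fa_F}
\]
over the ring of real analytic germs at $t^*$.

The polynomial $\psi$ has $F$-degree $\rho(F)$. Let $\psi_F$ be its top part. By homogeneity and Theorem \ref{Song}, the polynomial $\psi\,\phi(\Gamma,q;L)$ has $F$-degree at most $\rho(F)+1$, and its part of that degree is $\psi_F\,\phi(\Gamma_F)$. Hence $\deg_FQ\leqslant2\rho(F)+1$. The part of that degree is $\psi_F(P_F-D_F\phi(\Gamma_F))$, which vanishes modulo $\fa_F$ at $t^*$.

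A germ lies in $\fa_F$ if and only if all its derivatives of order $\geqslant0$ in the $\bar t_e$, $e\in F$, vanish on $\{t_e=0:e\in F\}$. These derivatives do not act on the $L_e$ with $e\notin F$. So Lemma \ref{Independent}, applied on this subspace, gives $c_m\in\fa_F$ for each $m$ in question. As $c_m$ is real, it lies in $\fa_F\cap\bar\fa_F=\fa_F\bar\fa_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exact}]
Let $L^m\neq1$ be a monomial of $D$ or $P$, and let $F$ be its support. Choose $I\subset F$ with $I\in\mathcal I$ and $|I|=\rho(F)$. By Proposition \ref{Strata}, the monomial $L^m/L^I$ has degree zero in the case of $D$, and degree at most one in the case of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bounded}]
Let $F_k=\{1,\ldots,k\}$. Since $L_k=1/(s_k\cdots s_r)$, we have
\[
L^m=\prod_ks_k^{-\deg_{F_k}L^m}.
\]
Put $s^\rho=\prod s_k^{\rho(F_k)}$. The set $I=\{k:\rho(F_k)>\rho(F_{k-1})\}$, with $\rho(F_0)=0$, is the complement of a spanning tree, and $s^\rho L^I=1$. So $s^\rho\psi$ is $1$ plus a sum of monomials in $s$. By Proposition \ref{Strata}, $s^\rho D$ is a polynomial in $s$ over $\cA$. By (\ref{Dtop}), its value at $s_r=0$ is $(2\pi)^{-b_1}\det Y^0\cdot s^\rho\psi$. Therefore $s^{2\rho}\psi D$ is real analytic and positive near $\{0\}\times[0,1]^{r-1}\times\{0\}$.

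It remains to examine the terms $c_ms^{2\rho}L^m$ of $s^{2\rho}Q$. By Proposition \ref{Strata}, the exponent of each $s_k$ is at least $-1$. If no exponent is negative, the term is real analytic in $(t,s)$. Otherwise, let $k$ be the least index with exponent $-1$. Then $s^{2\rho}L^m$ is $L_k$ times a monomial in $s$, and
\[
c_m=\sum_{i,j\leqslant k}t_i\bar t_j\,c_{m,ij},\qquad c_{m,ij}\in\cA .
\]
For $i,j\leqslant k$, the quotient $L_k/\min(L_i,L_j)$ is a monomial in $s$. This proves the expansion. It implies (\ref{O1}), because $t_i\bar t_j\min(L_i,L_j)=O(|t|)$ and there are finitely many sectors.

Now set $t=0$ in the coefficients, and define the rational function
\[
\phi_0(L)=P(0,L)/D(0,L).
\]
By construction $R_0(0,s)=\phi_0(L)-\phi(\Gamma,q;L)$. Define
\begin{equation}\label{Kappa}
\kappa(L)=\lim_{\lambda\to\infty}\big(\phi_0(\lambda L)-\lambda\,\phi(\Gamma,q;L)\big).
\end{equation}
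On our sector $\kappa=R_0(0,s_1,\ldots,s_{r-1},0)$. Hence $\kappa$ is bounded on $\R^r_{>0}$, and
\begin{equation}\label{TwoSteps}
\phi(X_t)=\phi_0(L)+O(|t|),\qquad\phi_0(L)=\phi(\Gamma,q;L)+\kappa(L)+O(1/\min_eL_e).
\end{equation}
Letting $L$ tend to infinity along rays, we see that the error in (\ref{O1}) has a limit at $0$ if and only if $\kappa$ is constant.

Finally, suppose that all edges are loops or bridges. Then $\psi$ is a monomial. As $\kappa\in\R[L,1/\psi]$, it is a bounded Laurent polynomial on $\R^r_{>0}$, and so it is constant. Likewise $\phi(\Gamma,q;L)$ is a homogeneous Laurent polynomial of degree one which is continuous on $\R^r_{\geqslant0}$, and so it is linear. The graphs $\Gamma_F$ again have only loops and bridges, and $\phi(\Gamma,q;L)-\phi(\Gamma_F)$ is linear in the $L_e$ with $e\notin F$. Thus the error has a limit at every boundary point near $0$.
\end{proof}

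\section{The Limit Curve}\label{Limit}

In this section we compute $\phi_0$. It is a $\phi$-invariant of the metrized complex, in the sense of \cite{AB}, formed by the curves $C_v$ and edges of lengths $L_e$. From now on the $L_e$ are large real numbers.

\subsection{Energy on the Limit Curve}

Let $C^*$ be $\coprod C_v$ with the points $p_h$ removed, and write $z_h=\exp(-\ell_h+\ii\theta_h)$. A smooth function or form on $C^*$ is \emph{tame} if, near each $p_h$, each of its coefficients in $(\ell_h,\theta_h)$ is a polynomial in $\ell_h$ plus a decaying remainder. Here decaying means that the remainder and all its derivatives are $O(\exp(-c\ell_h))$ for every $c<1$. A tame form is \emph{matched} if the polynomial parts at the two ends $h,h'$ of every edge $e$ agree under $\ell_h+\ell_{h'}=L_e$ and $d\theta_h+d\theta_{h'}=0$.

Let $\nu$ be a tame $2$-form. Its integral over $C_v$ minus the disks $\ell_h>N$ is a polynomial in $N$ plus $o(1)$. We denote the constant term by $\fp\int_{C_v}\nu$. If $\nu$ is matched, with polynomial parts $\nu_e(\ell)\,d\ell\,d\theta/2\pi$, define
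\[
\int^L\nu=\sum_v\fp\int_{C_v}\nu+\sum_e\int_0^{L_e}\nu_e\,d\ell .
\]
Equivalently, we add $\sum_e\int_N^{L_e-N}\nu_e\,d\ell$ to the truncated integrals and let $N\to\infty$. This shows that $\int^L$ is unchanged by the rescaling made in \S\ref{Degeneration}. It also shows that $\int^Ld\beta=0$ for a matched $1$-form $\beta$. We define $\langle\,,\rangle^L$ by using $\int^L$.

Let $G^v=(G_{hh'})_{h,h'\in H_v}$ be as in \S\ref{IntroConstant}, and let $G=\bigoplus G^v$. We apply these matrices to flows through the vectors $(J_h)$. For a real cycle $\gamma$, put
\[
f_\gamma=\sum_{h\in H_v}\gamma_h\,g_v(\cdot,p_h)\quad\text{on }C_v .
\]
This function is harmonic on $C^*$, and its polynomial parts are $\gamma_h\ell_h+(G\gamma)_h$. The form $\sqrt{2/\pi}\,\partial f_\gamma$ is a section of $\omega_{X_0}$, and by Stokes' formula it is orthogonal to the holomorphic forms on the $C_v$. For real harmonic functions $f,f'$ we have
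\begin{gather*}
\frac\ii\pi\,\partial f\wedge\bar\partial f'=\mu^+(f,f')+\ii\mu^-(f,f'),\\
\mu^+(f,f')=\frac{df\wedge*df'}{2\pi}=-\frac12\Delta(ff'),\qquad\mu^-(f,f')=\frac{df\wedge df'}{2\pi}.
\end{gather*}
To a matched form $\nu$ with constant $\nu_e$ we attach the measure
\[
\hat\nu=\sum_e\nu_e\,d\ell+\sum_v\Big(\fp\int_{C_v}\nu\Big)\delta_v
\]
on $\Gamma$. By Stokes' formula, the measure attached to $\mu^-(f_\gamma,f_{\gamma'})$ is zero, and the one attached to $\mu^+(f_\gamma,f_{\gamma'})$ is
\begin{equation}\label{HatMu}
\gamma\gamma'\,d\ell+\sum_v(\gamma^{\mathsf T}G^v\gamma')\,\delta_v .
\end{equation}
Its total mass is $(\gamma,\gamma')_G:=(\gamma,\gamma')+\gamma^{\mathsf T}G\gamma'$. This form is positive definite on cycles for large $L$. Hence $\langle\,,\rangle^L$ is positive definite on $H^0(X_0,\omega_{X_0})$.

Next we solve the Poisson equation. Let $\nu$ be matched, with constant $\nu_e$ and $\int^L\nu=0$. There is a tame function $\tilde u$ with
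\[
\Delta\tilde u=\nu-\hat\nu(\{v\})\mu_v\ \text{ on }C_v\cap C^*,\qquad\int\tilde u\,\mu_v=0,
\]
whose polynomial parts have the form $-\frac12\nu_e\ell_h^2+\tilde u_h$. To construct it, subtract from $\nu$ the Laplacians of cut-off versions of $-\frac12\nu_e\ell_h^2$, and integrate the rest against $g_v$. The rest has density $O(|z_h|^{c-2})$ for every $c<1$. So its potential is a constant plus $O(|z_h|^c)$, and it is tame by interior elliptic estimates on the cylinder. The function $\tilde u$ depends linearly on $\nu$, and it does not otherwise depend on $L$.

Let $J$ be the unique flow with
\begin{equation}\label{Matching}
\div J=\hat\nu,\qquad(J,\gamma)_G=\sum_h\tilde u_h\gamma_h\ \text{ for all real cycles }\gamma .
\end{equation}

\begin{lemma}\label{Poisson}
There is a matched function $u$ with $\Delta u=\nu$ on $C^*$. The energy $\cE^L(\nu):=\int^Lu\bar\nu=\frac2\pi\langle\partial u,\partial u\rangle^L$ equals
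\[
(J,J)+\bar J^{\mathsf T}GJ-\sum_h\tilde u_h\bar J_h+\sum_v\fp\int_{C_v}\Big(\tilde u-\sum_{h\in H_v}J_hg_v(\cdot,p_h)\Big)\bar\nu .
\]
\end{lemma}

\begin{proof}
On $C_v$ put $u=\tilde u-\sum_hJ_hg_v(\cdot,p_h)+u_v$, with constants $u_v$. Then $\Delta u=\nu$. Both polynomial parts on $e$ have derivative $-J_e$ in $\ell$. Their values at $\ell_h=0$ are $u_h=u_v+\tilde u_h-(GJ)_h$. They match if $u_h-u_{h'}=\int_eJ_e\,d\ell$, where $h$ is the initial and $h'$ the final half-edge. These equations can be solved for the $u_v$ exactly when they hold after pairing with all cycles, which is (\ref{Matching}).

Integration by parts shows that the edges contribute $(J,J)-\sum_hu_h\bar J_h$ to $\int^Lu\bar\nu$. When we add the finite parts on the $C_v$, the constants $u_v$ cancel, and we get the formula.
\end{proof}

\begin{prop}\label{LimitEnergy}
Let $\eta_1,\ldots,\eta_g$ be an orthonormal basis of $H^0(X_0,\omega_{X_0})$ for $\langle\,,\rangle^L$. Put $\mu_{kl}=\frac\ii2\eta_k\wedge\bar\eta_l$ and $\mu=\frac1g\sum\mu_{kk}$. Then
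\[
\phi_0(L)=2\sum_{k,l}\cE^L(\mu_{kl}-\delta_{kl}\mu).
\]
\end{prop}

\begin{proof}
Set $t=0$ in all coefficients in \S\ref{Integrals}, and keep $L$ fixed. Restrict the neck series to the two branches of the node, with $\ell=\ell_h$ on the first and $\ell=L_e-\ell_{h'}$ on the second. The jump relations, and the agreement of the expressions on the necks and on the thick part, are polynomial identities in $L$ by Lemma \ref{Independent}. So they are preserved. We obtain matched forms $\alpha_{ab}$, with a pole at $p$, such that $d\alpha_{ab}=-m_{ab}+Y_{ab}(0,L)\delta_p$.

In the proof of Lemma \ref{Neck}, setting $t=0$ removes $|t_e|^{2|n|}P_2$. It leaves $P_1$, which is the same integral taken from $0$ to $\infty$. Thus every integral over $X_t$ specializes to $\int^L$ of the specialized integrand. Proposition \ref{Formula} therefore gives
\[
\phi_0(L)=4\pi\sum_{k,l}\langle\Pi\alpha^{kl},\Pi\alpha^{kl}\rangle^L,\qquad\alpha^{kl}=\sum_{a,b}B^{kl}_{ab}\alpha_{ab},
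\]
where $B$ and $\Pi$ are formed from $Y(0,L)$ and $\langle\,,\rangle^L$. The form $\alpha^{kl}$ has no pole at $p$.

Take $\eta_k=\sum B_{ka}\omega_a$, and let $u$ be a matched solution of $\Delta u=\mu_{kl}-\delta_{kl}\mu$. The form $\partial u-\ii\pi\Pi\alpha^{kl}$ is holomorphic and matched, so it is a section of $\omega_{X_0}$. It is orthogonal to all such sections, so it is zero. This proves the formula for one orthonormal basis. The right side of the formula is invariant under unitary changes of basis.
\end{proof}

\subsection{Proof of Theorem \ref{Constant}}

By (\ref{TwoSteps}), it remains to compute the limit (\ref{Kappa}). Fix $L$, give the edges the lengths $\lambda L_e$, and let $\lambda\to\infty$.

We use orthonormal bases of holomorphic forms on the $C_v$, together with the forms $\sqrt{2/\pi}\,\partial f_{\gamma_k}$, where the real cycles $\gamma_k$ are orthonormal for $(\,,)_G$. Note that $\gamma_k=O(\lambda^{-1/2})$. Let $\mu_{v,kl}$ be the forms $\mu_{kl}$ of the surface $C_v$, and let $\mu^\pm_{kl}=\mu^\pm(f_{\gamma_k},f_{\gamma_l})$. Then $\frac12\phi_0(\lambda L)$ is the sum of the energies of the following forms:
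\begin{itemize}
\item[(i)] $\mu_{v,kl}-\delta_{kl}\mu_v$;
\item[(ii)] $\mu^-_{kl}$, and the products of a basis form of one kind with the conjugate of a basis form of the other kind, multiplied by $\ii/2$;
\item[(iii)] $\mu_v-\mu$, taken $q(v)$ times, and $\mu^+_{kl}-\delta_{kl}\mu$.
\end{itemize}
There are no cross terms, because the matrix in (i) has trace zero, $\mu^+$ is symmetric, and $\mu^-$ is alternating. All these forms lie in a fixed finite-dimensional space, in which we measure their sizes.

In (i) and (ii) we have $\hat\nu=0$. So $J$ is a cycle, and (\ref{Matching}) gives $J=O(\|\nu\|/\lambda)$. By Lemma \ref{Poisson}, the energy is $\sum_v\int_{C_v}\tilde u\bar\nu+O(\|\nu\|^2/\lambda)$. By (\ref{SurfaceEnergy}), the forms (i) contribute $\frac12\sum\phi(C_v)+O(1/\lambda)$. The forms (ii) have size $O(\lambda^{-1/2})$, so they contribute $O(1/\lambda)$.

A form $\nu$ in (iii) is a bounded combination of the $\mu_v$ plus $O(1/\lambda)$. Hence $\tilde u=O(1/\lambda)$. The measure $\hat\nu$ has bounded total variation, so its electrical flow $J^0$ is bounded. By (\ref{Matching}), $J-J^0$ is a cycle of size $O(1/\lambda)$, and it is orthogonal to $J^0$. Since $\int g_v(\cdot,p_h)\mu_v=0$, Lemma \ref{Poisson} shows that the energy of $\nu$ is
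\begin{equation}\label{FirstOrder}
\cE_\Gamma(\hat\nu)+(J^0)^{\mathsf T}GJ^0+O(1/\lambda).
\end{equation}

By (\ref{HatMu}), the measures $\hat\nu$ in (iii) depend only on the polarized metrized graph and on $G$. Let $\Psi(L,G)$ be twice the sum of $\cE_\Gamma(\hat\nu)+(J^0)^{\mathsf T}GJ^0$ over these measures. It is defined for every real symmetric block matrix $G$ which is small compared with $L$. It is smooth in $G$ and homogeneous of degree one in $(L,G)$. By Lemma \ref{GraphEnergy}, $\Psi(L,0)=\phi(\Gamma,q;L)$. So there are symmetric coefficients $\kappa_{hh'}(L)$, independent of $G$, with
\begin{equation}\label{Psi}
\Psi(\lambda L,G)=\lambda\,\phi(\Gamma,q;L)+\sum_v\sum_{h,h'\in H_v}\kappa_{hh'}(L)\,G_{hh'}+O(1/\lambda).
\end{equation}
We have shown that $\kappa=\sum_v\phi(C_v)+\sum\kappa_{hh'}G_{hh'}$.

To find the coefficients, take $G_{hh'}=1$ for $h,h'\in H$ and $G_{hh'}=0$ otherwise. Give the old edges of $\Gamma^H$ the lengths $\lambda L_e$, and give the new edge length $1$. A cycle $\gamma$ of $\Gamma$ lifts to $\Gamma^H$, with value $\sum_{h\in H}\gamma_h$ on the new edge. So the inner product on the cycles of $\Gamma^H$ is $(\,,)_G$. The measures of Lemma \ref{GraphEnergy} for $\Gamma^H$ push forward to the measures $\hat\nu$ above. Each has no mass at the new vertex and has mass $O(1/\lambda)$ on the new edge.

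For each of these measures, $J^0$ extends to a flow on $\Gamma^H$ with that measure as its divergence. Its value on the new edge is $\sum_{h\in H}J^0_h+O(1/\lambda)$. The squared norm of this flow is (\ref{FirstOrder}), and its inner products with the $\gamma_k$ are $O(\lambda^{-1/2})$. So by (\ref{Thomson}), the energy on $\Gamma^H$ is also given by (\ref{FirstOrder}). Lemma \ref{GraphEnergy} and (\ref{Psi}) yield
\[
\phi(\Gamma^H,q;\lambda L,1)=\lambda\,\phi(\Gamma,q;L)+\sum_{h,h'\in H}\kappa_{hh'}(L)+O(1/\lambda).
\]
By homogeneity, $\partial_H\phi$ exists and equals $\sum_{h,h'\in H}\kappa_{hh'}$. Therefore
\[
\kappa_{hh}=\partial_{\{h\}}\phi,\qquad2\kappa_{hh'}=\partial_{\{h,h'\}}\phi-\partial_{\{h\}}\phi-\partial_{\{h'\}}\phi\quad(h\neq h').
\]
This proves Theorem \ref{Constant}.\qed

\subsection{Proof of Theorem \ref{Zeta}}

By (\ref{TwoSteps}), it suffices to compute $\phi_0$. On $\mathbb P^1$ let $\mathsf x=-\log|z|$ and $\mathsf y=-\log|1-z|$. After subtracting a constant on each $C_v$, we have $f_\gamma=\gamma_{h_0}\mathsf x+\gamma_{h_1}\mathsf y$, where $h_0,h_1$ are the half-edges at $0,1$. The polynomial part of this function at each of the three points is exactly $\gamma_h\ell_h$. Hence $\gamma^{\mathsf T}G^v\gamma'=0$ for all cycles, and $(\,,)_G=(\,,)$ on cycles.

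\emph{Integrals on $\mathbb P^1$.} Let $f_1,\ldots,f_4$ lie in the span of $\mathsf x,\mathsf y$. Let $u,u'$ be products of such functions, with at least two factors in total. The boundary term in Green's formula at $\ell_h=N$ is a multiple of a positive power of $N$, up to $o(1)$. So $\fp\int u\Delta u'=\fp\int u'\Delta u$. In particular
\begin{equation}\label{Cubic}
\fp\int\mu^+(f_1,f_2)=\fp\int f_3\,\mu^+(f_1,f_2)=0 .
\end{equation}
Put $W(f_1,f_2;f_3,f_4)=\fp\int f_1f_2\,\mu^+(f_3,f_4)$. It is symmetric within each pair and under exchange of the pairs. Its cyclic sum over $f_2,f_3,f_4$ is $-\frac12\fp\int f_1\Delta(f_2f_3f_4)=0$. Hence $W$ vanishes when three arguments agree, and $W(\mathsf x,\mathsf y;\mathsf x,\mathsf y)=-\frac12W(\mathsf y,\mathsf y;\mathsf x,\mathsf x)$.

The mean of $\mathsf y^2$ on the circle $|z|=\exp(-\ell)$ is
\[
\min(\ell,0)^2+\frac12\sum_{n\geqslant1}\frac{\exp(-2n|\ell|)}{n^2}.
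\]
Since $\mu^+(\mathsf x,\mathsf x)=d\ell\,d\theta/2\pi$, we get $W(\mathsf y,\mathsf y;\mathsf x,\mathsf x)=\zeta(3)/2$. Let $d_{ij}$ be the determinant of $f_i,f_j$ in the basis $\mathsf x,\mathsf y$. Then
\begin{equation}\label{Quartic}
W(f_1,f_2;f_3,f_4)=\frac{\zeta(3)}{4}\,(d_{13}d_{24}+d_{14}d_{23}).
\end{equation}

Now let $\gamma_1,\ldots,\gamma_g$ be a real orthonormal basis of cycles. Let $d^v_{kl}$ be the determinant of $f_{\gamma_k},f_{\gamma_l}$ on $C_v$, and put $\Sigma=\sum_v\sum_{k,l}(d^v_{kl})^2$. By Proposition \ref{LimitEnergy},
\[
\tfrac12\phi_0(L)=\sum_{k,l}\cE^L(\mu^+_{kl}-\delta_{kl}\mu)+\sum_{k,l}\cE^L(\mu^-_{kl}).
\]

\emph{The symmetric part.} Let $\nu=\sum c_{kl}\mu^+_{kl}$, where $(c_{kl})$ is real of trace zero. Let $J$ be the electrical flow of $\hat\nu=\sum c_{kl}\gamma_k\gamma_l\,d\ell$, and let $u_v$ be the value at $v$ of a potential of $\hat\nu$ on $\Gamma$. The function
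\[
u=-\frac12\sum_{k,l}c_{kl}f_{\gamma_k}f_{\gamma_l}-J_{h_0}\mathsf x-J_{h_1}\mathsf y+u_v\quad\text{on }C_v
\]
satisfies $\Delta u=\nu$. Its polynomial parts are that potential on $\Gamma$, so it is matched. Thus $\cE^L(\nu)=\cE_\Gamma(\hat\nu)+\sum_v\fp\int_{C_v}u\nu$. By (\ref{Cubic}), only the quadratic part of $u$ contributes to the last sum. Lemma \ref{GraphEnergy} and (\ref{Quartic}) give
\begin{align*}
\sum_{k,l}\cE^L(\mu^+_{kl}-\delta_{kl}\mu)&=\tfrac12\phi(\Gamma,0;L)-\frac12\Big(-\frac{\zeta(3)}4-\frac1g\cdot\frac{\zeta(3)}2\Big)\Sigma\\
&=\tfrac12\phi(\Gamma,0;L)+\frac{g+2}{8g}\,\zeta(3)\,\Sigma .
\end{align*}

\emph{The alternating part.} On $C_v$ we have $\mu^-_{kl}=d^v_{kl}\,\mu^-(\mathsf x,\mathsf y)$. Let $\vartheta=\mathsf x\,d\mathsf y-\mathsf y\,d\mathsf x$. The form $*\vartheta$ is closed and decays at the three ends, so $*\vartheta=2\,du$ for a tame function $u$. Then $\Delta u=\mu^-(\mathsf x,\mathsf y)$. By symmetry under complex conjugation, $du$ vanishes along the real axis. So we may take $u=0$ there, and $u$ is a multiple of the Bloch--Wigner function. Its polynomial parts vanish, so the function equal to $d^v_{kl}u$ on $C_v$ is a matched potential of $\mu^-_{kl}$. Moreover
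\[
\int u\Delta u=\frac1{8\pi}\int\vartheta\wedge*\vartheta=\frac12\big(W(\mathsf x,\mathsf x;\mathsf y,\mathsf y)-W(\mathsf x,\mathsf y;\mathsf x,\mathsf y)\big)=\frac38\zeta(3).
\]
Thus $\sum\cE^L(\mu^-_{kl})=\frac38\zeta(3)\Sigma$. Adding the two parts, we get
\[
\phi_0(L)=\phi(\Gamma,0;L)+\frac{2g+1}{2g}\,\zeta(3)\,\Sigma .
\]

Finally, let $b_{ee'}=\sum_k\gamma_{k,e}\gamma_{k,e'}$. As $\psi$ is the Gram determinant of a basis of $H_1(\Gamma,\Z)$, we have $\partial\log\psi/\partial L_e=b_{ee}$ and $\partial b_{ee}/\partial L_{e'}=-b_{ee'}^2$. If $e,e'$ contain the half-edges $h_0,h_1$ at $v$, then
\[
\sum_{k,l}(d^v_{kl})^2=2\,(b_{ee}b_{e'e'}-b_{ee'}^2)=\frac{2\psi_v}{\psi}.
\]
The left side does not depend on the choice of two half-edges at $v$, because $\sum_{h\in H_v}\gamma_h=0$. So $\Sigma=2\sum_v\psi_v/\psi$, and Theorem \ref{Zeta} follows.\qed

\end{document}
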